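\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Speed and Spin Limits for Conformally Flat Black Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that complete conformally flat maximal vacuum initial data satisfy $|P|\le\sqrt{7/8}\,E$, that this constant cannot be lowered below $\sqrt{6/7}$, and that a single axisymmetric conformally flat black hole satisfies $|J|\le 0.971\,E^2$.
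\end{abstract}

\maketitle

\section{Introduction}

Conformally flat maximal initial data are the solutions of the vacuum constraint equations
\be
R(g)=|K|_g^2,\qquad \dv_g K=0,\qquad \operatorname{tr}_gK=0
\ee
which can be written as
\be\label{form}
(M,g,K)=\left(\R^3\setminus\Lambda,\ \psi^4\delta,\ \psi^{-2}A\right).
\ee
Here $\Lambda$ is a compact set with connected complement, $\delta$ is the Euclidean metric, $\psi$ is a smooth positive function on $M$, and $A$ is a smooth symmetric trace free tensor on $M$. From now on all norms, derivatives and integrals are Euclidean. The constraints become
\be\label{constraints}
\dv A=0\qquad\textrm{and}\qquad -\Delta\psi=\tfrac18|A|^2\psi^{-7}.
\ee
As $r=|x|\to\infty$ we require
\be\label{decay}
\psi=1+\frac{E}{2r}+o(r^{-1}),\qquad \partial_r\psi=-\frac{E}{2r^2}+o(r^{-2}),\qquad A=O(r^{-2}).
\ee
The number $E$ is the ADM energy. The linear momentum $P$ and the angular momentum $J$ about the origin are given by
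\be\label{PJ}
P\cdot e=\frac1{8\pi}\oint A(n,e)\qquad\textrm{and}\qquad J\cdot e=\frac1{8\pi}\oint A(n,e\times x),
\ee
where $e$ is any constant vector and $n$ is the outward normal of a sphere enclosing $\Lambda$. By \eqref{constraints} these integrals do not depend on the sphere.

\begin{defn}\label{def-data}
A \emph{conformally flat data set} is a triple \eqref{form} which satisfies \eqref{decay}, $\dv A=0$ and
\be\label{ham}
-\Delta\psi\ge\tfrac18|A|^2\psi^{-7}.
\ee
This includes all vacuum data, and also allows matter with nonnegative energy density and no momentum density.
\end{defn}

The best known examples are due to Bowen and York \cite{BY}. For $p\in\R^3$ and $n=x/r$ let
\be\label{Ap}
A_p(x)=\frac{3}{2r^2}\Big(p\otimes n+n\otimes p-(p\cdot n)(\delta-n\otimes n)\Big).
\ee
Given distinct points $x_1,\dots,x_k$, numbers $a_i>0$ and vectors $p_i$, the \emph{puncture data} of Brandt and Br\"ugmann \cite{BB} are the vacuum solution with
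\be\label{puncture}
A=\sum_i A_{p_i}(x-x_i),\qquad \psi=\psi_0+w,\qquad \psi_0=1+\sum_i\frac{a_i}{|x-x_i|},
\ee
where $w$ is bounded. They are complete, and they have $P=\sum p_i$ and $J=\sum x_i\times p_i$. When every $p_i$ vanishes they are the uncharged data of Brill and Lindquist \cite{BL}. Such data, with spin terms added, are a standard starting point for black hole simulations.

The Positive Mass Theorem \cite{SY81,Witten} gives $|P|\le E$, and boosts of Schwarzschild come arbitrarily close to equality. For an axisymmetric black hole Dain \cite{Dain} proved $|J|\le E^2$, with equality for extreme Kerr. No conformally flat data have been found which come close to either bound. Numerically, a spinning Bowen--York hole reaches only $|J|/E^2\approx0.928$, and a moving one reaches only a speed of about $0.9$ \cite{CY,LOPC,HRLZ}. Dain, Lousto and Takahashi \cite{DLT} considered whether $0.928$ is the limit for all conformally flat data, and found a different tensor $A$ which gives $0.932$. A further small gain was found in \cite{LNZMC}.

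These ceilings are commonly attributed to conformal flatness itself \cite{DLZ,HRLZ}, and they are a main reason for using more complicated data at high spin or high speed. However, each computation concerns a special family of tensors $A$, while the solutions of $\dv A=0$ form an infinite dimensional space. The absence of conformally flat slices in Kerr, shown under symmetry assumptions in \cite{GP}, and the rigidity statement in \cite{Dain} address the case of equality but give no uniform gap. To our knowledge it has remained open whether the whole class obeys a speed limit or a spin limit. We prove that it obeys both.

\begin{thm}\label{speed}
Every conformally flat data set whose metric $g$ is complete satisfies
\be
|P|\le\sqrt{\tfrac78}\;E .
\ee
\end{thm}

No symmetry is assumed, and there is no restriction on the number of black holes or on the set $\Lambda$. Note that $\sqrt{7/8}=0.9354\ldots$ We prove Theorem~\ref{speed} in Section~\ref{sect-speed}, where we also deduce a bound for colliding holes whose total momentum is zero (Corollary~\ref{collide}).

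The constant is within about one percent of the best possible one:

\begin{thm}\label{fast}
For every $\beta<\sqrt{6/7}$ there are vacuum puncture data \eqref{puncture} with $|P|>\beta E$. The punctures may be taken to lie in one plane, with all the $p_i$ positive multiples of one normal vector to that plane.
\end{thm}

Since $\sqrt{6/7}=0.9258\ldots$, the value computed for one Bowen--York hole is not the limit, even within the Bowen--York family. Together the two theorems say that the supremum of the Lorentz factor $E/\sqrt{E^2-|P|^2}$ lies between $\sqrt7$ and $\sqrt8$. Theorem~\ref{fast} is proven in Section~\ref{sect-fast}.

Our last theorem concerns the spin of a single hole.

\begin{thm}\label{spin}
Consider a conformally flat data set for which one of the following holds.
\begin{enumerate}
\item[(a)] $\Lambda=\{0\}$. No condition is imposed on the data at the origin.
\item[(b)] $\Lambda$ is a closed ball about the origin, the data extend smoothly to $\partial\Lambda$ with $\psi>0$, and the $g$-mean curvature of $\partial\Lambda$ toward infinity is nonpositive.
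\end{enumerate}
If $\psi$ is invariant under the rotations about a unit vector $e$, then
\be\label{spin-axi}
E\ \ge\ 12^{1/4}\left(\tfrac43-\tfrac27(\log3-1)-3^{-1/4}\right)\sqrt{|J\cdot e|},
\ee
and in particular $|J\cdot e|\le0.971\,E^2$. Without any symmetry, $|J|\le1.307\,E^2$.
\end{thm}

For general vacuum data without symmetry, $E$ does not bound $J$ at all \cite{HSW}. Theorem~\ref{spin} is proven in Section~\ref{sect-spin}.

We do not determine the optimal constants in Theorems~\ref{speed} and~\ref{spin}, and we do not treat slices which are not maximal. For the speed we expect that our examples give the true value.

\begin{conj}
Theorem~\ref{speed} holds with $\sqrt{6/7}$ in place of $\sqrt{7/8}$.
\end{conj}

We begin in Section~\ref{sect-examples} with examples that show what the hypotheses include and why they are needed. Each later section opens with a review of the known results that it uses. The Appendix contains a short proof of a known inequality on the sphere.

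\section{Examples}\label{sect-examples}

\begin{example}
The spinning Bowen--York hole has $\Lambda=\{0\}$, and the origin is a second asymptotically flat end. In the limit of largest spin this end becomes cylindrical \cite{DG}. Theorems~\ref{speed} and~\ref{spin} apply in both cases, as they do to the single holes of \cite{DLT,LNZMC}.
\end{example}

\begin{example}
Inversion symmetric data for several holes \cite{KSY} are built by the method of images. They extend to the complement of an infinite compact set $\Lambda$, which consists of the images of $\infty$ and their limit points. This extension covers a complete manifold, so Theorem~\ref{speed} applies.
\end{example}

\begin{example}
Theorem~\ref{speed} fails for moving matter, even under the dominant energy condition. Let $\zeta\ge0$ be a smooth bump function of integral one, let $|e|=1$, and put $A=\varepsilon A_e*\zeta$. Then $\dv A=8\pi\varepsilon\zeta e$. As in Subsection~\ref{sub-puncture} we can solve
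\[
-\Delta\psi=\tfrac18|A|^2\psi^{-7}+2\pi\varepsilon\zeta
\]
on $\R^3$ with $\psi\ge1$. The energy density is $\varepsilon\zeta\psi^{-5}$ and the momentum density has $g$-norm $\varepsilon\zeta\psi^{-8}$. Here $|P|=\varepsilon$ and $E=\varepsilon+O(\varepsilon^2)$.
\end{example}

\begin{example}
The last assertion of Theorem~\ref{spin} fails for two holes. Take puncture data with $a_1=a_2=1$ and $p_1=-p_2=p$, where $x_1-x_2$ is perpendicular to $p$. Then $|J|=|p|\,|x_1-x_2|$ is unbounded as the holes move apart. On the other hand
\[
|A|^2\psi^{-7}\le 2\sum_i|A_{p}(x-x_i)|^2\left(1+|x-x_i|^{-1}\right)^{-7},
\]
so $E$ stays bounded by \eqref{Epuncture} below.
\end{example}

\section{The Speed Limit}\label{sect-speed}

In this section we prove Theorem~\ref{speed}. In Subsection~\ref{sub-extend} we extend $\psi$ across $\Lambda$. In Subsection~\ref{sub-integrals} we relate $E$ and $P$ to integrals involving
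\be
v=\psi^{-1}\qquad\textrm{and}\qquad S=v^5A .
\ee
These weights are the ones that arise from the harmonic spinor of $g$ in Witten's argument \cite{Witten}, and by themselves they only give $|P|\le E$. Equality would require $\nabla v$ to be parallel to $P$ everywhere. The gain comes from Subsection~\ref{sub-direction}, where we show that no direction carries more than half of the Dirichlet energy of $v$.

\subsection{A Review of Newtonian Potentials}

We use the following facts from \cite{AG,Landkof}. A superharmonic function on $\R^3$ lies in $L^2_{loc}\cap W^{1,1}_{loc}$. An increasing limit of superharmonic functions is superharmonic unless it is identically infinite. A nonnegative superharmonic function which tends to zero at infinity has the form
\be\label{riesz}
u(x)=\int\frac{d\nu(y)}{|x-y|}
\ee
for a positive measure $\nu$. Whenever $\int u\,d\nu$ is finite,
\be\label{energy}
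\int|\nabla u|^2=4\pi\int u\,d\nu .
\ee

\subsection{Extending the Conformal Factor}\label{sub-extend}

Assume for the rest of this section that $g$ is complete. Fix $R$ with $\Lambda\subset B_R(0)$, let $d$ be the $g$-distance to $\{|x|\ge R\}$, and set $\chi_k=(1-d/k)_+$. By completeness $\chi_k$ vanishes near $\Lambda$. Moreover $\chi_k=1$ outside $B_R(0)$, $\chi_k\to1$ locally uniformly in $M$, and
\be\label{cutoff}
|\nabla\chi_k|\le\psi^2/k .
\ee

The next lemma is in the spirit of the work of Schoen and Yau on conformally flat manifolds \cite{SY88}. We include the proof because we assume no curvature bounds.

\begin{lem}\label{extend}
The set $\Lambda$ has measure zero, and $\psi$ extends to a superharmonic function on $\R^3$. In particular $\psi\ge1$ and $\psi\in L^2_{loc}(\R^3)$.
\end{lem}

\begin{proof}
Fix $T>0$. Let $F=(T-\psi)_+$ on $M$ and $F=0$ on $\Lambda$. On $M$ the function $F$ is bounded, locally Lipschitz and weakly subharmonic. Where $F>0$ we have $|\nabla\chi_k|\le T^2/k$.

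Let $\varphi\in C_c^\infty(\R^3)$ be nonnegative. Testing with $\chi_k^2\varphi^2F$ gives
\[
\int\chi_k^2\varphi^2|\nabla F|^2\le4\int F^2|\nabla(\chi_k\varphi)|^2,
\]
and the right side is bounded in $k$. Hence $\chi_kF\to F$ in $H^1_{loc}(\R^3)$. Testing with $\chi_k\varphi$ gives
\[
\int\chi_k\nabla F\cdot\nabla\varphi\le-\int\varphi\,\nabla F\cdot\nabla\chi_k\longrightarrow0 .
\]
So $F$ is weakly subharmonic on $\R^3$, and $T-F$ agrees almost everywhere with a superharmonic function $\psi_T$.

The functions $\psi_T$ increase with $T$. Their limit equals $\psi$ on $M$, so it is superharmonic. It is infinite almost everywhere on $\Lambda$, so $\Lambda$ has measure zero. The minimum principle and \eqref{decay} give $\psi\ge1$.
\end{proof}

It follows that $v$ and $v^2$ are subharmonic on $\R^3$ with values in $[0,1]$, since they are convex decreasing functions of $\psi$.

\subsection{Energy and Momentum as Integrals}\label{sub-integrals}

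\begin{lem}\label{lem-E}
We have
\be\label{Eint}
4\pi E\ \ge\ \int_M\tfrac14|S|^2+6|\nabla v|^2\ \ge\ \sqrt6\,\|S\|_{L^2}\|\nabla v\|_{L^2}.
\ee
\end{lem}

\begin{proof}
The distribution $\Delta(v^2)$ is a positive measure on $\R^3$. Its total mass is the flux of $\nabla(v^2)$ at infinity, which is $4\pi E$ by \eqref{decay}. On $M$, inequality \eqref{ham} gives
\[
\Delta(v^2)=-2\psi^{-3}\Delta\psi+6\psi^{-4}|\nabla\psi|^2\ge\tfrac14|S|^2+6|\nabla v|^2 .
\]
The second inequality in \eqref{Eint} is that of the arithmetic and geometric means.
\end{proof}

\begin{lem}\label{lem-P}
Let $U\subset\R^3$ be a bounded open set with smooth boundary contained in $M$. For every constant vector $e$,
\be
\oint_{\partial U}v^6A(n,e)=6\int_{U\cap M}S(\nabla v,e).
\ee
\end{lem}

\begin{proof}
Since $\dv A=0$, the divergence theorem gives
\[
\oint_{\partial U}\chi_kv^6A(n,e)=6\int_U\chi_kS(\nabla v,e)+\int_Uv^6A(\nabla\chi_k,e).
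\]
By \eqref{cutoff} the last term is at most $k^{-1}|e|\int_U\psi|S|$ in absolute value. This integral is finite by Lemmas~\ref{extend} and~\ref{lem-E}. Now let $k\to\infty$.
\end{proof}

\subsection{No Direction Carries More Than Half of the Energy}\label{sub-direction}

\begin{lem}\label{half}
Let $u$ be a bounded potential \eqref{riesz} of a finite positive measure $\nu$. For every unit vector $e$,
\be
\int(\partial_eu)^2\le\frac12\int|\nabla u|^2 .
\ee
\end{lem}

\begin{proof}
Suppose first that $\nu$ has a smooth compactly supported density. Since $\Delta|x|=2/|x|$, the function
\[
w(x)=\frac12\,\partial_e^2\int|x-y|\,d\nu(y)=\frac12\int\left(1-\frac{(e\cdot(x-y))^2}{|x-y|^2}\right)\frac{d\nu(y)}{|x-y|}
\]
satisfies $\Delta w=\partial_e^2u$. Since $\nu\ge0$, it also satisfies $w\le u/2$. Both $u$ and $w$ are $O(r^{-1})$, with gradients $O(r^{-2})$. So we may integrate by parts:
\[
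\int(\partial_eu)^2=-\int u\,\Delta w=-\int w\,\Delta u=4\pi\int w\,d\nu\le2\pi\int u\,d\nu=\frac12\int|\nabla u|^2 .
\]
In general let $u_\rho$ be the potential of the restriction of $\nu$ to $B_\rho(0)$. By \eqref{energy},
\[
\int|\nabla(u-u_\rho)|^2\le4\pi\,(\sup u)\,\nu\big(\R^3\setminus B_\rho(0)\big)\longrightarrow0
\]
as $\rho\to\infty$. Apply the first case to mollifications of $u_\rho$ and pass to the limit.
\end{proof}

\subsection{Proof of Theorem~\ref{speed}}

We first bound the integral in Lemma~\ref{lem-P}.

\begin{prop}\label{key}
For every unit vector $e$,
\be
6\int_M|S(\nabla v,e)|\le8\pi\sqrt{\tfrac78}\;E .
\ee
\end{prop}

\begin{proof}
The trace free symmetric part of $\nabla v\otimes e$ has squared norm $\frac12|\nabla v|^2+\frac16(\partial_ev)^2$. As $S$ is symmetric and trace free,
\[
|S(\nabla v,e)|\le|S|\left(\tfrac12|\nabla v|^2+\tfrac16(\partial_ev)^2\right)^{1/2}.
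\]
The function $u=1-v$ is bounded, nonnegative and superharmonic, and it tends to zero at infinity. By \eqref{decay} its measure has mass $E/2$. Thus Lemma~\ref{half} applies, and with \eqref{Eint} it gives
\[
6\int_M|S(\nabla v,e)|\le6\sqrt{\tfrac7{12}}\,\|S\|_{L^2}\|\nabla v\|_{L^2}\le\sqrt{\tfrac72}\;4\pi E=8\pi\sqrt{\tfrac78}\;E.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{speed}]
Take $U=B_\rho(0)$ in Lemma~\ref{lem-P} and let $\rho\to\infty$. By \eqref{decay} and \eqref{PJ} we obtain $8\pi P\cdot e=6\int_MS(\nabla v,e)$. Apply Proposition~\ref{key} with $e$ in the direction of $P$.
\end{proof}

The same proposition bounds the momenta of separate holes.

\begin{cor}\label{collide}
Consider puncture data \eqref{puncture} and a regular value $T>1$ of $\psi$. Let $U_1,\dots,U_l$ be the components of $\{\psi>T\}\cup\Lambda$, and let $P_j$ be the sum of the $p_i$ with $x_i\in U_j$. For every unit vector $e$,
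\be
\sum_j|P_j\cdot e|\le T^6\sqrt{\tfrac78}\;E .
\ee
\end{cor}

\begin{proof}
On $\partial U_j$ we have $v=1/T$, so Lemma~\ref{lem-P} gives $8\pi T^{-6}P_j\cdot e=6\int_{U_j\cap M}S(\nabla v,e)$. Sum the absolute values and apply Proposition~\ref{key}.
\end{proof}

When the holes are far apart, a value of $T$ close to $1$ already separates them.

\section{Fast Clusters of Black Holes}\label{sect-fast}

In this section we prove Theorem~\ref{fast}. We replace a configuration by a thin sheet of many small copies of itself, and show that this raises the speed whenever the speed is below $\sqrt{6/7}$. The idea that weak field effects can accumulate over nested scales appears in the work of Korzy\'nski on cosmological averaging \cite{Kor}.

\subsection{A Review of Puncture Data}\label{sub-puncture}

Write $Gf(x)=\frac1{4\pi}\int f(y)|x-y|^{-1}dy$. In the setting of \eqref{puncture}, the function $b=\frac18|A|^2\psi_0^{-7}$ is bounded and is $O(r^{-4})$ at infinity. The equation for $w$ is $-\Delta w=b\,(1+w/\psi_0)^{-7}$. Its right side decreases in $w$, and it has the subsolution $0$ and the supersolution $Gb$. So it has a unique nonnegative solution tending to zero at infinity \cite{BB}. With $f=\frac18|A|^2\psi^{-7}$ we have $w=Gf$. Therefore \eqref{decay} holds, with
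\be\label{Epuncture}
E=2\sum_ia_i+\frac1{2\pi}\int f .
\ee

\begin{lem}\label{compare}
Let $\bar f\ge0$ be bounded and $O(r^{-4})$ at infinity. If $\bar f\ge\frac18|A|^2(\psi_0+G\bar f)^{-7}$, then $E\le2\sum a_i+\frac1{2\pi}\int\bar f$.
\end{lem}

\begin{proof}
The function $G(f-\bar f)=\psi-(\psi_0+G\bar f)$ is continuous and tends to zero at infinity. Where it is positive we have $f\le\bar f$, so it is subharmonic there. Hence it is nowhere positive. Multiplying by $r$ and letting $r\to\infty$ gives $\int f\le\int\bar f$.
\end{proof}

We also need the interaction of two Bowen--York tensors. Up to a constant factor it is the familiar momentum term of the first post-Newtonian Hamiltonian.

\begin{lem}\label{interact}
If $e$ is a unit vector and $y-y'\ne0$ is perpendicular to $e$, then
\be
\int_{\R^3}A_e(x-y)\cdot A_e(x-y')\,dx=\frac{28\pi}{|y-y'|}.
\ee
\end{lem}

\begin{proof}
Recall from \cite{BY} that $(A_e)_{ij}=\partial_iX_j+\partial_jX_i-\frac23(\dv X)\delta_{ij}$, where
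\[
X=-\frac{7e+(e\cdot n)n}{4r}.
\]
The tensor $A_e$ is divergence free away from the origin, and its flux through each sphere about the origin is $8\pi e$. The integral equals $2\int\nabla X(x-y)\cdot A_e(x-y')\,dx$. Integrate by parts. The boundary terms at $y$ and at infinity vanish, and the one at $y'$ is $-16\pi\,e\cdot X(y'-y)=28\pi/|y-y'|$.
\end{proof}

\subsection{Our Strategy}

Let $e=(0,0,1)$. Call puncture data \emph{planar} if all the $x_i$ lie in the plane $e^\perp$ and all the $p_i$ are positive multiples of $e$. Their \emph{speed} is $|P|/E$. Let $Q=[0,1]^2\times\{0\}$ with its area measure $\mu$, and define
\be
\phi(y)=\frac12\int_Q\frac{d\mu(y')}{|y-y'|},\qquad W=\int_Q\phi\,d\mu,\qquad\phi_*=\max_Q\phi .
\ee
The function $\phi$ is continuous and positive.

\begin{prop}\label{step}
Suppose there are planar data with speed $\beta$, and let $\eta>0$. Then there is a sequence of planar data whose speeds $\beta_N$ satisfy
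\be\label{step-eq}
\liminf_{N\to\infty}\beta_N\ \ge\ \beta\,\frac{1+4\eta W}{1+\eta W+\frac72\beta^2\eta W(1+\eta\phi_*)^8}.
\ee
\end{prop}

It is essential that the right side depends on the given data only through $\beta$. Before proving the proposition we use it.

\begin{proof}[Proof of Theorem~\ref{fast}]
Let $\beta_*$ be the supremum of the speeds of planar data. It is positive, and it is finite by Theorem~\ref{speed}. The left side of \eqref{step-eq} is at most $\beta_*$. Letting $\beta\to\beta_*$ through attained speeds, we find
\[
\tfrac72\beta_*^2(1+\eta\phi_*)^8\ge3
\]
for every $\eta>0$. Now let $\eta\to0$ to obtain $\beta_*^2\ge6/7$.
\end{proof}

\subsection{Building the Cluster}

Fix planar data $(\psi,A)$ with speed $\beta$, and write $U=\psi-1$ and $f=\frac18|A|^2\psi^{-7}$. After rescaling we may assume $E=1$ and $P=\beta e$. Fix $\eta>0$. Below, constants may depend on these data and on $\eta$, and $o(1)$ refers to $N\to\infty$. All estimates are uniform in the index $j$.

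Divide $Q$ into $N^2$ squares of side $h=1/N$, with centers $y_j$. Set
\be
\lambda=\eta h^2,\qquad s=h^{5/4},\qquad B_j=B_s(y_j),\qquad c_j=1+\eta\phi(y_j).
\ee
Thus $\lambda\ll s\ll h$. Comparing sums with integrals, we have
\be\label{sums}
\frac{h^2}2\sum_{i\ne j}\frac1{|y_i-y_j|}=\phi(y_j)+o(1),\qquad h^2\sum_{i\ne j}\frac1{|y_i-y_j|^2}\le C\log N .
\ee
Define the $j^{th}$ copy by
\be
U_j=c_j\,U\Big(\frac{x-y_j}\lambda\Big),\qquad A_j=\frac{c_j^4}\lambda\,A\Big(\frac{x-y_j}\lambda\Big),\qquad f_j=\frac{c_j}{\lambda^2}\,f\Big(\frac{x-y_j}\lambda\Big).
\ee
The powers of $c_j$ are chosen so that
\be\label{fj}
f_j=\tfrac18|A_j|^2(c_j+U_j)^{-7}.
\ee
This copy has punctures $y_j+\lambda x_i$ with parameters $c_j\lambda a_i$ and $c_j^4\lambda p_i$, and $U_j$ is the sum of its poles and $Gf_j$. For large $N$ the balls $B_j$ are disjoint and each contains the punctures of its own copy. Outside $B_j$,
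\be\label{far}
U_j=(1+o(1))\frac{c_j\lambda}{2|x-y_j|},\qquad A_j=q_jA_e(x-y_j)+O\big(\lambda^2|x-y_j|^{-3}\big),
\ee
where $q_j=\beta\lambda c_j^4$.

The \emph{cluster} is the planar data set determined by the punctures and parameters of all the copies together. Its tensor is $A'=\sum A_j$. Its momentum $P_N$ satisfies
\be\label{PN}
|P_N|=\sum_jq_j\longrightarrow\beta\eta\int_Q(1+\eta\phi)^4d\mu\ \ge\ \beta\eta\,(1+4\eta W).
\ee
To estimate its energy $E_N$, let
\[
\Psi=1+\sum_jU_j,\qquad F=\tfrac18|A'|^2\Psi^{-7},\qquad\bar f=\max\Big(F,\sum_jf_j\Big).
\]
Let $\psi_0'$ be the function $\psi_0$ of the cluster. Then $\psi_0'+G\bar f\ge\Psi$, and so
\[
\bar f\ge F\ge\tfrac18|A'|^2(\psi_0'+G\bar f)^{-7}.
\]
Lemma~\ref{compare} applies to the cluster. Using \eqref{Epuncture} for the original data, we get
\be\label{EN}
E_N\le\lambda\sum_jc_j+\frac1{2\pi}\int\Big(F-\sum_jf_j\Big)_+ .
\ee
The first term converges to $\eta(1+\eta W)$. We estimate the second in the next two subsections.

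\subsection{Estimates Near the Copies}

\begin{lem}\label{near}
We have $\sum_j\int_{B_j}(F-f_j)_+\to0$.
\end{lem}

\begin{proof}
If $x\in B_j$ and $i\ne j$, then $|x-y_i|=(1+o(1))|y_j-y_i|$. So \eqref{sums}, \eqref{far} and $c_i\ge1$ show that on $B_j$
\[
\sum_{i\ne j}U_i\ge\eta\phi(y_j)-o(1),\qquad\sum_{i\ne j}|A_i|\le C\log N .
\]
The first bound gives $\Psi\ge(1-o(1))(c_j+U_j)$. For each $\varepsilon>0$, the second bound and \eqref{fj} then give
\[
F\le(1+\varepsilon+o(1))f_j+C_\varepsilon\log^2N\qquad\textrm{on }B_j .
\]
We have $\sum_j\int f_j\le2\pi\lambda\sum_jc_j\le C$, and the balls have total volume $O(h^{7/4})$. Let $N\to\infty$ and then $\varepsilon\to0$.
\end{proof}

\subsection{Estimates Away From the Copies}

\begin{lem}\label{away}
Let $D=\R^3\setminus\bigcup_jB_j$. Then
\be
\limsup_{N\to\infty}\int_DF\le7\pi\beta^2\eta^2W(1+\eta\phi_*)^8 .
\ee
\end{lem}

\begin{proof}
Since $\Psi\ge1$ we have $F\le\frac18|A'|^2$. Put $T_j=q_jA_e(x-y_j)$. By \eqref{far},
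\[
\Big\|A'-\sum_jT_j\Big\|_{L^2(D)}\le Ch^{-2}\lambda^2s^{-3/2}\le Ch^{1/8}.
\]
So it suffices to estimate $\int_D|\sum T_j|^2$. The diagonal terms contribute at most $Ch^{-2}\lambda^2s^{-1}\le Ch^{3/4}$. On each ball $B_k$, \eqref{sums} gives
\[
\sum_{i\ne j}|T_i||T_j|\le C\lambda|x-y_k|^{-2}\log N+C\log^2N,
\]
where the sum is over all pairs of distinct indices. The integral of this over the union of the balls is at most
\[
Ch^{-2}\left(\lambda s\log N+s^3\log^2N\right)=o(1).
\]
Thus the remaining terms may be integrated over all of $\R^3$. By Lemma~\ref{interact} and \eqref{sums},
\[
\sum_{i\ne j}\int_{\R^3}T_i\cdot T_j=28\pi\sum_{i\ne j}\frac{q_iq_j}{|y_i-y_j|}\le56\pi\beta^2\eta^2W(1+\eta\phi_*)^8+o(1).
\]
Dividing by $8$ completes the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{step}}

By \eqref{EN} and Lemmas~\ref{near} and~\ref{away},
\[
\limsup_{N\to\infty}E_N\le\eta\left(1+\eta W+\tfrac72\beta^2\eta W(1+\eta\phi_*)^8\right).
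\]
Together with \eqref{PN} this is \eqref{step-eq}.\qed

\section{The Spin Limit}\label{sect-spin}

In this section we prove Theorem~\ref{spin}. We average the Hamiltonian constraint over the spheres about the origin and integrate the resulting differential inequality from infinity inward.

\subsection{A Review of Two Inequalities on the Sphere}

Let $\av{\,\cdot\,}$ denote the average over the unit sphere, and let $\theta$ be the angle with a fixed unit vector $e$. For a smooth function $u$ on the sphere write $\bar u=\av u$ and $D(u)=\av{|\nabla_{S^2}u|^2}$. We use the inequality
\be\label{onofri}
\log\av{\tfrac32\sin^2\theta\;e^{8(u-\bar u)}}\le\kappa D(u)+\gamma
\ee
in two cases:
\be\label{cases}
(\kappa,\gamma)=\begin{cases}(8,\ \log3-1)&\textrm{if $u$ depends only on $\theta$,}\\[2pt](16,\ \log\frac32)&\textrm{for arbitrary $u$.}\end{cases}
\ee
The second case follows from $\sin^2\theta\le1$ and Onofri's inequality $\log\av{e^{w-\bar w}}\le\frac14D(w)$ \cite{Onofri}. The first is a form of the inequality of Ace\~na, Dain and Gabach Cl\'ement \cite{ADG}, which belongs to the theory of horizon area and angular momentum (see also \cite{HAC}). We prove it in the Appendix.

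In both cases $0<\gamma<\frac12$, so the function
\be
V(\xi)=\begin{cases}\xi-\gamma\xi^2&\textrm{for }0\le\xi\le1,\\1-\gamma+\log\xi&\textrm{for }\xi\ge1\end{cases}
\ee
is continuous and increasing.

\begin{lem}\label{sphere}
In each case of \eqref{cases}, for every $\xi>0$,
\be
\kappa D(u)+\xi\av{\tfrac32\sin^2\theta\;e^{8(u-\bar u)}}^{-1}\ge V(\xi).
\ee
\end{lem}

\begin{proof}
Let $Y$ be the average on the left and let $k\ge1$. The weight $\frac32\sin^2\theta$ has average one. So Jensen's inequality and \eqref{onofri} applied to $ku$ give $\log Y\le k\kappa D(u)+\gamma/k$. Since $z\ge1+\log z$,
\[
\frac\xi Y=\frac1k\cdot\frac{k\xi}Y\ge\frac1k\left(1+\log(k\xi)-\frac\gamma k\right)-\kappa D(u).
\]
Choose $k=\max(1,1/\xi)$.
\end{proof}

\subsection{Averaging the Constraint}

Take data as in Theorem~\ref{spin}. In the axisymmetric case let $e$ be the axis, and in the general case let $e$ point along $J$. We use the corresponding pair $(\kappa,\gamma)$, and we may assume that $J_e=J\cdot e$ is not zero. Define
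\be
t=\log r,\qquad\psi=r^{-1/2}e^u,\qquad f(t)=e^{\bar u(t)},\qquad\ell=\left(\tfrac32\kappa J_e^2\right)^{1/4}.
\ee

\begin{prop}\label{ode}
The function $f$ satisfies
\be\label{ode-eq}
\tfrac14f-f''\ \ge\ \frac1\kappa\,V\big(\ell^4f^{-8}\big)\,f .
\ee
\end{prop}

\begin{proof}
By \eqref{ham} we have $-\Delta\log\psi\ge|\nabla\log\psi|^2+\frac18|A|^2\psi^{-8}$. Multiplying by $r^2$ gives
\[
-u_{tt}-\Delta_{S^2}u\ge u_t^2-\tfrac14+|\nabla_{S^2}u|^2+\tfrac18r^6|A|^2e^{-8u}.
\]
Average this over the sphere. Since $\av{u_t^2}\ge\bar u_t^2$ and $f''/f=\bar u_{tt}+\bar u_t^2$, we obtain
\be\label{averaged}
\tfrac14-f''/f\ge D(u)+\av{\tfrac18r^6|A|^2e^{-8u}}.
\ee
Let $\tau$ be the unit vector along $e\times x$, and let $a=A(n,\tau)$. Then $|A|^2\ge2a^2$, and \eqref{PJ} says that $2J_e=r^3\av{a\sin\theta}$. By the Cauchy--Schwarz inequality,
\[
\av{\tfrac18r^6|A|^2e^{-8u}}\ge\frac{J_e^2}{\av{\sin^2\theta\,e^{8u}}}=\frac{\ell^4f^{-8}}\kappa\av{\tfrac32\sin^2\theta\;e^{8(u-\bar u)}}^{-1}.
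\]
Insert this in \eqref{averaged} and apply Lemma~\ref{sphere} with $\xi=\ell^4f^{-8}$.
\end{proof}

\subsection{Proof of Theorem~\ref{spin}}

We use an averaged analogue of the Hawking mass, in the manner of Geroch \cite{Geroch}:
\be
m(t)=\tfrac12f^2-2(f')^2=2f^2\left(\tfrac14-\bar u_t^2\right).
\ee
By \eqref{decay}, $f^2=r(1+o(1))$ and $\bar u_t=\frac12-\frac E{2r}+o(r^{-1})$. Thus $f'>0$ for large $t$, and $m(t)\to E$ as $t\to\infty$. Let $(t_0,\infty)$ be the largest unbounded interval on which $f'>0$. On it \eqref{ode-eq} gives
\[
m'=4f'\left(\tfrac14f-f''\right)\ge\frac2\kappa\,V\big(\ell^4f^{-8}\big)\,(f^2)' .
\]
Integrating from $t>t_0$ to infinity, we find
\be\label{Phi}
E\ge\Phi\big(f(t)^2\big)-2f'(t)^2,\qquad\Phi(y)=\frac y2+\frac2\kappa\int_y^\infty V\big(\ell^4z^{-4}\big)\,dz .
\ee

We claim that $f'(t_k)\to0$ along some sequence $t_k>t_0$. If $t_0=-\infty$, this holds because $f$ is positive and increasing. If $t_0$ is finite, then $f'(t_0)=0$. This is clear in case (a). In case (b), note that a sphere about the origin has $g$-mean curvature $4\psi^{-2}r^{-1}u_t$, so that $f'\le0$ at $\partial\Lambda$. The claim follows, and \eqref{Phi} gives $E\ge\inf\Phi$.

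Since $V$ is increasing, $\Phi$ is convex. Its minimum is at $y_0=\ell\xi_0^{-1/4}$, where $V(\xi_0)=\kappa/4$, that is,
\[
\xi_0=\exp\left(\tfrac\kappa4-1+\gamma\right)>1 .
\]
Integrating by parts and substituting $z=\ell\xi^{-1/4}$, we obtain
\be\label{final}
E\ge\Phi(y_0)=\frac{2\ell}\kappa\int_0^{\xi_0}\xi^{-1/4}V'(\xi)\,d\xi=\frac{8\ell}\kappa\left(\frac43-\frac{2\gamma}7-\xi_0^{-1/4}\right).
\ee

In the axisymmetric case $\kappa=8$, $\xi_0=3$ and $\ell=12^{1/4}|J_e|^{1/2}$. So \eqref{final} is \eqref{spin-axi}. The constant there is $1.01495\ldots$, whose inverse square is less than $0.971$.

In the general case $\kappa=16$, $\xi_0=\frac32\exp(3)$ and $\ell=24^{1/4}|J|^{1/2}$. So \eqref{final} gives $E\ge0.8749\,|J|^{1/2}$, and hence $|J|\le1.307\,E^2$.\qed

\appendix

\section{The Axisymmetric Inequality on the Sphere}

Here we prove the first case of \eqref{onofri}. The result is that of \cite{ADG} after minimizing over the twist potential, and we give a direct argument so that the constant can be checked. Write $u$ as a function of $x=\cos\theta$, so that $\av{\,\cdot\,}=\frac12\int_{-1}^1dx$ and $D(u)=\av{(1-x^2)u'^2}$.

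\begin{thm}\label{adg}
The quantity $Z=\av{(1-x^2)e^{8u}}$ satisfies
\be
\log Z\le8D(u)+8\bar u+\log2-1 .
\ee
\end{thm}

Adding $\log\frac32-8\bar u$ to both sides gives \eqref{onofri} with $\kappa=8$ and $\gamma=\log3-1$. Equality holds for $e^{4u}=(1+x^2)^{-1}$, which is the profile of the extreme Kerr throat.

\begin{proof}
Define $\omega$ by $\omega(-1)=-1$ and $\omega'=Z^{-1}(1-x^2)e^{8u}$. Then $\omega$ is increasing and $\omega(1)=1$. Let $L=\av{\log(1-x^2)}=2\log2-2$. We start from
\be\label{square}
0\le\av{\frac{\big(2(1-x^2)u'+\omega-x\big)^2}{1-x^2}}=4D(u)+4\av{u'(\omega-x)}+\av{\frac{(\omega-x)^2}{1-x^2}}.
\ee
The function $\omega-x$ vanishes at both endpoints. Integrating by parts and using the definition of $\omega'$,
\[
4\av{u'(\omega-x)}=4\bar u-\tfrac12\log Z-\tfrac12\av{\omega'\log\frac{\omega'}{1-x^2}}.
\]
Next, $(\omega-x)^2=(1-x^2)-(1-\omega^2)-2x(\omega-x)$. With $y=2(1-\omega^2)/(1-x^2)$, another integration by parts gives
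\[
\av{\frac{(\omega-x)^2}{1-x^2}}=1-\tfrac12\av y+L-\av{\omega'\log(1-x^2)}.
\]
Thus \eqref{square} becomes
\be\label{almost}
0\le4D(u)+4\bar u-\tfrac12\log Z+1+L-\tfrac12\av{\omega'\log\big(\omega'(1-x^2)\big)+y}.
\ee
Since $\omega'\log(\omega'/y)+y\ge\omega'$, the last average is at least
\[
\av{\omega'\left(1+\log2+\log(1-\omega^2)\right)}=1+\log2+L .
\]
Substituting this in \eqref{almost} proves the theorem.
\end{proof}

\end{document}
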